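\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\PP{{\mathbb{P}}}
\def\RR{{\mathbb{R}}}
\def\NE{\overline{\rm NE}}
\def\Nef{{\rm Nef}}
\def\E{{\mathscr{E}}}
\def\O{{\mathscr{O}}}
\def\T{{\mathscr{T}}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[them]{Notation}
\newtheorem{Ass}[them]{Assumptions}

\begin{document}

\title[Smooth contractions of relative dimension one]{Projective manifolds whose extremal contractions are smooth of relative dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex projective manifold of Picard number two and dimension at least three with two smooth morphisms of relative dimension one is a complete flag manifold. Nothing is assumed about the genus of the fibers. More generally, we classify the projective manifolds all of whose extremal rays are contracted by such morphisms. They are finite \'etale quotients of products of a complete flag manifold and curves.
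\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K. Watanabe \cite[Theorem~1.1]{Wa}, extending a result of Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS}, considered a $\PP^1$-bundle $\PP(\E)$ over a projective manifold of Picard number one and dimension at least two. He proved that if $\PP(\E)$ has a second smooth morphism of relative dimension one, then it is the complete flag manifold of type $A_2$, $B_2$ or $G_2$. This was carried over to smooth $\PP^1$-fibrations in arbitrary Picard number in \cite{MOSW,OSWW,OSW,Ka}. Pairs of projective bundles of higher rank are treated in \cite{ORS} and in the preprint \cite{RZ}, and complete families of free rational curves in the preprint \cite{JL}.

In all these results the fibers of at least one of the morphisms are assumed to be rational, and the proofs depend on the resulting rational curves. We remove this assumption for fibrations by curves.

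By a {\it smooth curve fibration} we mean a smooth surjective morphism of projective manifolds with connected one-dimensional fibers. Stein factorization turns any smooth morphism of relative dimension one between projective manifolds into such a fibration. Its {\it genus} is the genus of its fibers, and fibrations with the same fibers are identified. Our first result reads as follows.

\begin{them}\label{MT}
Let $Z$ be a complex projective manifold of Picard number two with two distinct smooth curve fibrations, of arbitrary genera.
\begin{enumerate}
\item[{\rm (I)}] If $\dim Z\geq 3$, then $Z$ is the complete flag manifold of type $A_2$, $B_2$ or $G_2$, and the fibrations are its two $\PP^1$-bundle structures.
\item[{\rm (II)}] If $\dim Z=2$, then $Z\cong (C\times C')/\Gamma$, where $\Gamma$ is a finite group acting freely on each of the curves $C$ and $C'$.
\end{enumerate}
\end{them}

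This is a special case of a classification in every Picard number. Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski \cite{OSWW} showed that a Fano manifold whose elementary contractions are smooth $\PP^1$-fibrations is a complete flag manifold $G/B$. The next theorem dispenses with both the Fano condition and the rationality of the fibers. Extremal rays are not required to be $K$-negative.

\begin{them}\label{GT}
For a complex projective manifold $M$, the following are equivalent:
\begin{enumerate}
\item[{\rm (I)}] Every extremal ray of $\NE(M)$ is spanned by the fiber of a smooth curve fibration.
\item[{\rm (II)}] $M\cong (F\times C_1\times\dots\times C_k)/\Gamma$, where $F$ is a complete flag manifold or a point, $C_1,\dots,C_k$ $(k\geq 0)$ are curves of positive genus, and $\Gamma$ is a finite group acting on each factor in such a way that
\begin{enumerate}
\item[{\rm (a)}] the diagonal action is free, and stays free when any one $C_i$ is omitted;
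\item[{\rm (b)}] $\Gamma$ acts trivially on ${\rm Pic}(F)$, and $\rho(M)=\rho(F)+k$.
\end{enumerate}
\end{enumerate}
\end{them}

We use the theorem of \cite{OSWW} to recognize the factor $F$. What is new is the treatment of fibers of positive genus, in particular of families with varying moduli. Given finitely many smooth curve fibrations, call the set of points that can be joined to a given point by a connected chain of their fibers a {\it chain class}. The main step is the following.

\begin{them}\label{KT}
Let $\pi$ and $\phi$ be distinct smooth curve fibrations on a projective manifold $M$, not both of genus zero. Assume that the cone generated by their fibers is a face of $\NE(M)$. Then every chain class $Z$ is a smooth surface, and $(\pi,\phi):Z\rightarrow \pi(Z)\times\phi(Z)$ is \'etale.
\end{them}

The numerical hypotheses cannot be dropped. Let $C$ be a very general curve of genus $g\geq 2$, embedded in its Jacobian $A$. The maps $(c,a)\mapsto a$ and $(c,a)\mapsto a+c$ are smooth curve fibrations of $C\times A$, with a single chain class. Here $\rho(A)=1$ and $\rho(C\times A)=3$. So in Theorem~\ref{MT} it is not enough that both bases have Picard number one. We do not know whether, without the face condition, two fibrations with finite moduli maps can have a chain class of dimension at least three.

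Section~2 deals with chains of fibers, following the construction used in \cite{KMM} and \cite[Section~2]{Wa}. In Section~3 we compute the second Chern class of a chain class in two ways. Comparing Chern classes through the two fibrations is also the method of \cite{MOS,Wa}. Here it is applied to the cotangent bundles of the bases and combined with Miyaoka's inequality. This gives nothing for surfaces, which are handled in Section~4 by comparing Poincar\'e metrics. Theorem~\ref{KT} is proved in Section~5, and Theorems~\ref{MT} and \ref{GT} in Section~6.

We work over the complex numbers, and manifolds are connected. The spaces $N^1$ and $N_1$ have real coefficients. We write $T_\pi$ and $K_\pi$ for the relative tangent bundle and the relative canonical class of $\pi$. A fibration is {\it isotrivial} if all its fibers are isomorphic.

\section{Structures of chain classes and isotrivial fibrations}

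\begin{lem}\label{chain}
Let $\pi_1,\dots,\pi_r$ be smooth curve fibrations on a projective manifold $M$, and $Z$ a chain class. Then the following holds:
\begin{enumerate}
\item[{\rm (i)}] $Z$ and all $\pi_i(Z)$ are projective manifolds.
\item[{\rm (ii)}] If $\delta\in N^1(Z)$ is a pull-back from $\pi_i(Z)$ for every $i$, then $\delta=0$.
\item[{\rm (iii)}] If every $\pi_i$ has genus zero, then their fibers span $N_1(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\pi_i:M\rightarrow X_i$, with indices read modulo $r$. Fix $z\in Z$, and let $e_0$ be the inclusion of $W_0:=\{z\}$ in $M$. Define $W_l:=W_{l-1}\times_{X_l}M$ by means of $\pi_l\circ e_{l-1}$, and let $e_l:W_l\rightarrow M$ be the second projection. Then $W_l\rightarrow W_{l-1}$ is a smooth curve fibration with a section. The sets $e_l(W_l)=\pi_l^{-1}\pi_l(e_{l-1}(W_{l-1}))$ are closed, irreducible and increasing, and their union is $Z$. Hence $e_l(W_l)=Z$ for $l\gg0$.

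(i) Since $\pi_i$ is smooth and $Z=\pi_i^{-1}\pi_i(Z)$, the singular locus of $Z$ is the preimage of that of $\pi_i(Z)$. It is therefore a union of chain classes. Being a proper subset of $Z$, it is empty.

(ii) The class $e_l^*\delta$ is the pull-back of $e_{l-1}^*\delta$, so it vanishes for all $l$.

(iii) $N_1(W_l)$ is spanned by a fiber and by the image of $N_1(W_{l-1})$ under the section. The claim follows by induction on $l$.
\end{proof}

\begin{lem}\label{nef}
Let $\pi:M\rightarrow X$ be a smooth curve fibration with fiber $f$. A nef class $D\in N^1(M)$ with $D.f=0$ is a pull-back from $X$.
\end{lem}

\begin{proof}
Take an ample class $A$ and put $D_X:=\pi_*(D.A)/(A.f)$. Let $B\rightarrow M$ be a morphism from a smooth projective curve, and $S:=B\times_XM$. On $S$ we have $D^2\geq0$ and $D.f=f^2=0$. By the Hodge index theorem, $D\equiv cf$ on $S$ for some $c\in\RR$. Since $B$ is a section of $S\rightarrow B$, we get $D.B=c=\pi^*D_X.B$.
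\end{proof}

\begin{pro}\label{face}
Let $\pi,\phi$ be smooth curve fibrations on $M$ whose fibers $f,f'$ generate a face of $\NE(M)$. Then the class of every curve in a chain class $Z$ lies in this face.
\end{pro}

\begin{proof}
By Lemmas~\ref{nef} and \ref{chain}~(ii), a nef class on $Z$ vanishing on $f+f'$ is zero. Thus $f+f'$ is an interior point of $\NE(Z)$. For a curve $B\subset Z$ and $m\gg0$, the class $m(f+f')-B$ lies in $\NE(Z)$. Push it forward to $M$ and use the definition of a face.
\end{proof}

We recall a classical result on families of curves.

\begin{them}[{\cite{Ar}, \cite[III.15.4]{BHPV}}]\label{Ar}
Let $\pi:S\rightarrow B$ be a smooth curve fibration of genus at least two over a curve. Then $K_\pi$ is nef. If $\pi$ is not isotrivial, then $K_\pi$ is ample and $B$ has genus at least two.
\end{them}

Consequently, $K_\pi$ is nef for every smooth curve fibration of genus at least two. A smooth curve fibration of genus one is isotrivial, because the $j$-invariant is a regular function on its base.

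\begin{lem}\label{iso}
Let $\pi:M\rightarrow X$ be an isotrivial smooth curve fibration with fiber $C$ of genus $g\geq1$. Then there are a connected finite \'etale Galois cover $X'\rightarrow X$ with group $\Gamma$ and a faithful action of $\Gamma$ on $C$ such that $M\cong(C\times X')/\Gamma$ over $X$.
\end{lem}

\begin{proof}
The map $\pi$ is analytically locally trivial by the Fischer--Grauert theorem. Fix an ample line bundle $L$ on $M$. Consider the space of isomorphisms $\theta$ from $C$ to fibers of $\pi$. If $g=1$, require moreover that $\theta^*L\cong L|_C$. This space is a torsor over $X$ under a finite subgroup of ${\rm Aut}(C)$. For $g=1$ the reason is that translations act on ${\rm Pic}^d(C)$, $d>0$, transitively and with finite stabilizers. Let $X'$ be a connected component and $\Gamma$ its stabilizer. The quotient map is $(c,\theta)\mapsto\theta(c)$.
\end{proof}

\begin{nota}\label{D}
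To a smooth curve fibration $\pi$ on $M$ of genus $g\geq1$ we attach a nef class $D_\pi\in N^1(M)$ of positive degree on the fibers:
\begin{itemize}
\item if $g\geq2$, then $D_\pi:=K_\pi$;
\item if $g=1$, then we fix a presentation as in Lemma~\ref{iso} and let $D_\pi$ be the pull-back of a point under $M\rightarrow C/\Gamma$.
\end{itemize}
Suppose that $\pi$ is isotrivial over a closed submanifold of its base. In both cases, the restricted fibration has a presentation $(C\times X')/\Gamma$ for which the pull-back of $D_\pi$ to $C\times X'$ comes from an ample class on $C$.
\end{nota}

\section{Computation of the second Chern class}

The setting of this section is the following.

\begin{Ass}\label{A}
Let $\pi$ and $\phi$ be distinct smooth curve fibrations on a projective manifold $M$ whose fibers generate a face of $\NE(M)$. Assume that $\pi$ has positive genus. Let $Z$ be a chain class.
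\end{Ass}

\begin{nota}\
\begin{itemize}
\item $X:=\pi(Z)$, $Y:=\phi(Z)$ and $n:=\dim X=\dim Y$.
\item $f$ (resp. $f'$): a fiber of $\pi$ (resp. $\phi$) in $Z$.
\item $H_X$ (resp. $H_Y$): the restriction to $X$ (resp. $Y$) of a very ample divisor on the base of $\pi$ (resp. $\phi$).
\item $H:=\pi^*H_X$ and $H':=\phi^*H_Y$.
\end{itemize}
\end{nota}

Since $\pi\neq\phi$, we have $H.f'>0$ and $H'.f>0$. Hence $n\geq1$, $H^nH'>0$ and $HH'^n>0$. Moreover $(\pi,\phi)$ is finite, so $H+H'$ is ample. Proposition~\ref{face} gives
\begin{equation}\label{span}
D|_Z\equiv\frac{D.f'}{H.f'}\,H+\frac{D.f}{H'.f}\,H'\qquad\text{for every }D\in N^1(M).
\end{equation}

\begin{pro}\label{isocase}
Under Assumptions~\ref{A}, suppose that $\pi|_Z$ is isotrivial. Then $n=1$, $D_\pi.f'=0$, and $Z\rightarrow X\times Y$ is \'etale.
\end{pro}

\begin{proof}
By (\ref{span}), $D_\pi|_Z\equiv\alpha H+\beta H'$ with $\alpha\geq0$ and $\beta>0$. On the cover $C\times X'$ of Notation~\ref{D} this class comes from a curve. Therefore
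\[
(\alpha^2H^2+2\alpha\beta HH'+\beta^2H'^2)(H+H')^{n-1}=0.
\]
All three terms are nonnegative, so each is zero. The second is at least $2\alpha\beta H^nH'$, whence $\alpha=0$ and $D_\pi.f'=0$. If $n\geq2$, the third is at least $\beta^2HH'^n>0$. So $n=1$.

As $D_\pi.f'=0$, the preimages in $C\times X'$ of the fibers of $\phi$ are unions of curves $\{c\}\times X'$. Thus the fibers of $\pi$ and $\phi$ are everywhere transverse in $Z$.
\end{proof}

\begin{lem}\label{ample}
Under Assumptions~\ref{A}, suppose that $\pi|_Z$ is not isotrivial. Then both fibrations have genus at least two, the moduli maps of $\pi|_Z$ and $\phi|_Z$ are finite, and $K_\pi|_Z$ and $K_\phi|_Z$ are combinations of $H$ and $H'$ with positive coefficients.
\end{lem}

\begin{proof}
The genus $g$ of $\pi$ is at least two. Pull back an ample line bundle from the coarse moduli space $\mathcal M_g$ to $M$. By (\ref{span}), its class on $Z$ is $cH$, and $c>0$ because $X\rightarrow\mathcal M_g$ is not constant. Hence $X\rightarrow\mathcal M_g$ is finite.

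It follows that the base change of $\pi$ along $f'\rightarrow X$ is not isotrivial. By Theorem~\ref{Ar}, the curve $f'$ has genus at least two and $K_\pi.f'>0$. With (\ref{span}), this proves the claim on $K_\pi$.

Suppose that $\phi|_Z$ is isotrivial. Proposition~\ref{isocase}, applied to $\phi$, shows that $Z$ is a surface \'etale over $X\times Y$. Then $K_\pi|_Z=\phi^*K_Y$, contrary to $K_\pi.f'>0$. So $\phi|_Z$ is not isotrivial, and the remaining claims follow by symmetry.
\end{proof}

We need two positivity theorems.

\begin{them}[Mourougane \cite{Mo}]\label{Mo}
Let $\pi:Z\rightarrow X$ be a smooth surjective morphism of projective manifolds and $L$ an ample divisor on $Z$. Then $\pi_*\O_Z(K_\pi+L)$ is zero or an ample vector bundle.
\end{them}

\begin{them}[{Miyaoka \cite[Theorem~6.1]{Mi}}]\label{Mi}
Let $\E$ be a vector bundle with nef determinant on a smooth projective surface. Assume that $c_1(\mathscr Q).A\geq0$ for every torsion-free quotient $\mathscr Q$ of $\E$ and every ample divisor $A$. Then $c_2(\E)\geq0$.
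\end{them}

\begin{lem}\label{pos}
Under Assumptions~\ref{A}, suppose that $\pi|_Z$ is not isotrivial. Then the following holds:
\begin{enumerate}
\item[{\rm (i)}] There are positive numbers $a,b,s,t$ such that $K_X\equiv aH_X$, $K_Y\equiv bH_Y$ and
\[
K_\pi|_Z\equiv sH+(b+t)H',\qquad K_\phi|_Z\equiv(a+s)H+tH'.
\]
\item[{\rm (ii)}] If $n\geq2$, then $\phi^*c_2(Y).H^{n-1}\geq0$ and $\pi^*c_2(X).H'^{n-1}\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $\pi$ and $\phi$ denote the restrictions to $Z$.

(i) By Lemma~\ref{ample}, the displayed formulas define real numbers $a,b,s,t$ with $s,t>0$. From $\pi^*K_X+K_\pi=K_Z=\phi^*K_Y+K_\phi$ we get
\[
\pi^*(K_X-aH_X)\equiv\phi^*(K_Y-bH_Y).
\]
Both sides vanish by Lemma~\ref{chain}~(ii).

Since $K_\phi$ is ample on $Z$, the nonzero bundle $\mathscr V:=\phi_*\O_Z(2K_\phi)$ is ample by Theorem~\ref{Mo}. The moduli map of $\phi$ is finite, so its Kodaira--Spencer map is injective at a general point of $Y$. Dually, we have a map
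\begin{equation}\label{KS}
\mathscr V\rightarrow\Omega_Y
\end{equation}
which is surjective over a dense open set $Y^0\subset Y$. Hence $\Omega_Y$ has positive degree on every curve meeting $Y^0$, and $b>0$. Symmetrically, $a>0$.

(ii) Let $B\subset X$ be a general complete intersection of $n-1$ members of $|H_X|$, and $S:=\pi^{-1}(B)$. Then $\phi(S)$ meets $Y^0$. The determinant of $\E:=\phi^*\Omega_Y|_S$ is nef by (i).

Let $\mathscr Q$ be a torsion-free quotient of $\E$, and $A$ an ample divisor on $S$. For $m\gg0$, a general curve in $|mA|$ meets $\phi^{-1}(Y^0)$ and lies in the locus where $\mathscr Q$ is locally free. On this curve, (\ref{KS}) gives a generically surjective map from the nef bundle $\phi^*\mathscr V$ to $\mathscr Q$. So $c_1(\mathscr Q).A\geq0$. By Theorem~\ref{Mi}, $\phi^*c_2(Y).H^{n-1}=c_2(\E)\geq0$. The other inequality is symmetric.
\end{proof}

\begin{pro}\label{key}
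Under Assumptions~\ref{A}, we have $n=1$.
\end{pro}

\begin{proof}
Suppose that $n\geq2$. By Proposition~\ref{isocase}, $\pi|_Z$ is not isotrivial, so Lemma~\ref{pos} applies. The two relative cotangent sequences give
\[
\pi^*c_2(X)+\pi^*K_X.K_\pi=c_2(Z)=\phi^*c_2(Y)+\phi^*K_Y.K_\phi.
\]
By Lemma~\ref{pos}~(i), this becomes
\begin{equation}\label{c2}
\phi^*c_2(Y)+btH'^2\equiv\pi^*c_2(X)+asH^2+(at-bs)HH'.
\end{equation}
Exchanging $\pi$ and $\phi$ changes the sign of $at-bs$, so we may assume that $at\leq bs$. Intersect (\ref{c2}) with $H^{n-1}$. The first two terms on the right contribute zero, since $\dim X=n$. By Lemma~\ref{pos}~(ii),
\[
bt\,H^{n-1}H'^2\leq(at-bs)H^nH'\leq0.
\]
On the other hand, the inequalities of Hodge type for nef classes \cite[Section~1.6.A]{La} give
\[
(H^{n-1}H'^2)^{n-1}\geq(H^nH')^{n-2}(HH'^n)>0.
\]
As $H^{n-1}H'^2\geq0$ and $bt>0$, this is a contradiction.
\end{proof}

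\section{Surfaces with two smooth curve fibrations}

The result of this section needs no numerical hypothesis. Its conclusion is familiar from Kodaira's examples, and holds by construction for the double \'etale fibrations of Catanese and Rollenske \cite{CR}. We show that it is automatic. The first half of the proof is the classical uniqueness argument for hyperbolic metrics with prescribed branch points (see \cite{He}).

\begin{them}\label{surf}
Let $Z$ be a projective surface with distinct smooth curve fibrations $\pi:Z\rightarrow X$ and $\phi:Z\rightarrow Y$ over curves of genus at least two. Let $R$ be the ramification divisor of $(\pi,\phi):Z\rightarrow X\times Y$. Then $R_{\rm red}$ is smooth, and it is \'etale over $X$ and over $Y$.
\end{them}

\begin{proof}
Set-theoretically, $R$ is the locus where $T_\pi=T_\phi$. It contains no fiber of either fibration, since such a fiber would be contracted by both.

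We use local coordinates $x$ on $X$ and $y$ on $Y$ coming from uniformizations by the unit disc, and regard them as functions on $Z$. The Poincar\'e form of $X$ is
\[
\omega_X=\lambda(x)\,i\,dx\wedge d\bar x=i\partial\bar\partial\log\lambda(x),\qquad\lambda(x)=2(1-|x|^2)^{-2},
\]
and similarly for $Y$. At the points of $R$, the covectors $dx$ and $dy$ of $Z$ are nonzero and proportional. So $dy=c\,dx$ for a nowhere vanishing holomorphic function $c$ on $R_{\rm red}$.

Let $B$ be the normalization of a component of $R$. The function
\[
u:=\log|c|^2+\log\lambda(y)-\log\lambda(x)
\]
does not depend on the coordinates, and is smooth on all of $B$. The pull-backs of the Poincar\'e forms to $B$ satisfy $\omega_Y=e^u\omega_X$ and $i\partial\bar\partial u=\omega_Y-\omega_X$. By Stokes' theorem,
\[
0\geq-\int_Bi\,\partial u\wedge\bar\partial u=\int_Bu(e^u-1)\,\omega_X.
\]
Now $u(e^u-1)>0$ wherever $u\neq0$, and $\omega_X$ is positive outside a finite subset of $B$. Hence $u=0$.

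Fix $z\in R$, and choose $x$ and $y$ vanishing at $z$. Then $|c(z)|=1$, and after rotating $y$ we may assume that $c(z)=1$. Consider a local branch of $R$ at $z$. Near a general point of the branch, $y$ is a holomorphic function of $x$ preserving the Poincar\'e metric. It is therefore given by an automorphism $m$ of the disc. By the identity theorem, $y=m(x)$ and $c=m'(x)$ on the whole branch. At $z$ this says that $m(0)=0$ and $m'(0)=1$, so $m$ is the identity. Thus $w:=y-x$ vanishes on every branch of $R$ at $z$.

Complete $x$ to coordinates $(x,v)$ centered at $z$. Then $R$ is defined by $\partial w/\partial v=0$, and $w(0,v)$ has a zero of some finite order $e\geq2$ at $v=0$. For small fixed $x$, the functions $w(x,\cdot)$ and $\partial w/\partial v(x,\cdot)$ have $e$ and $e-1$ zeros in a small disc, counted with multiplicity. We have just seen that every zero of the second is a zero of the first. If the first has $l$ distinct zeros, the second therefore has $e-l$ zeros with multiplicity. So $l=1$.

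By the Weierstrass preparation theorem, $w$ is a unit times $(v-\tau(x))^e$ with $\tau$ holomorphic. Hence $R_{\rm red}$ is the graph $v=\tau(x)$ near $z$, which is smooth and \'etale over $X$. The same argument applies to $Y$.
\end{proof}

\section{Proof of Theorem~\ref{KT}}

We may assume that $\pi$ has positive genus. Theorem~\ref{KT} is then contained in the following statement.

\begin{them}\label{conc}
Under Assumptions~\ref{A}, $Z$ is a smooth surface, $\pi|_Z$ is isotrivial, $D_\pi.f'=0$, and $Z\rightarrow X\times Y$ is \'etale.
\end{them}

\begin{proof}
By Proposition~\ref{key}, $Z$ is a surface. By Proposition~\ref{isocase}, it is enough to show that $\pi|_Z$ is isotrivial. Suppose not. By Lemma~\ref{pos}~(i), the curves $X$ and $Y$ have genus at least two, and the ramification divisor
\[
R\equiv K_Z-\pi^*K_X-\phi^*K_Y\equiv sH+tH'
\]
is ample. Let $R_0$ be a component of $R$, of multiplicity $m$. By Theorem~\ref{surf}, $R_0$ is \'etale over $X$ and disjoint from the other components. The adjunction formula gives $R_0^2=-K_\pi.R_0\leq0$. Then $R.R_0=mR_0^2\leq0$, a contradiction.
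\end{proof}

\section{Proof of Theorems~\ref{MT} and \ref{GT}}

Until the end of Proposition~\ref{flag}, we assume that $M$ satisfies condition (I) of Theorem~\ref{GT}. Let $\pi_i:M\rightarrow X_i$ be the fibrations attached to the extremal rays, and $f_i$ their fibers. The rays are rational, so there are at most countably many.

\begin{lem}\label{poly}
The cone $\NE(M)$ is polyhedral.
\end{lem}

\begin{proof}
A nef class which is not ample vanishes on some extremal ray. By Lemma~\ref{nef}, the boundary of $\Nef(M)$ is therefore covered by the subspaces $V_i:=\pi_i^*N^1(X_i)\subset f_i^\perp$. Let $I$ be the set of $i$ with $V_i=f_i^\perp$. The nonzero polynomial $D\mapsto D^{\dim M}$ vanishes on each of these hyperplanes, so $I$ is finite.

Let $D\in N^1(M)$ satisfy $D.f_i\geq0$ for all $i\in I$. For $i\notin I$, the subspace $V_i+\RR D$ is proper. Choose an ample $\RR$-class $A$ outside these countably many subspaces. For $\epsilon>0$ the class $D+\epsilon A$ lies in no $V_i$, and it is ample for large $\epsilon$. So it is ample for all $\epsilon>0$, and $D$ is nef. By duality, the $f_i$ with $i\in I$ generate $\NE(M)$.
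\end{proof}

Number the fibrations so that $\pi_1,\dots,\pi_k$ have positive genus and $\pi_{k+1},\dots,\pi_r$ have genus zero. For $i\leq k$ put $D_i:=D_{\pi_i}$.

\begin{lem}\label{apex}
Let $i\leq k$. For every $j\neq i$, the classes $f_i$ and $f_j$ generate a face of $\NE(M)$, and $D_i.f_j=0$. Moreover, $\pi_i$ is isotrivial.
\end{lem}

\begin{proof}
Let $J$ be the set of $j\neq i$ such that $f_i$ and $f_j$ generate a face. By Theorem~\ref{conc}, $D_i.f_j=0$ for $j\in J$. Since $\NE(M)$ is polyhedral, its image in $N_1(M)/\RR f_i$ is generated by the $f_j$ with $j\in J$. So for any $l\neq i$ we can write
\[
f_l\equiv cf_i+\sum_{j\in J}c_jf_j,\qquad c\in\RR,\quad c_j\geq0.
\]
Intersecting with the nef class $D_i$ gives $c\geq0$. As $f_l$ is extremal, $l\in J$.

Suppose that $\pi_i$ has genus $g\geq2$. The composite $M\rightarrow X_i\rightarrow\mathcal M_g$ contracts $f_i$. By Theorem~\ref{conc} it also contracts every other $f_j$. These classes span $N_1(M)$, so the map is constant.
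\end{proof}

\begin{pro}\label{prod}
Let $C_i$ be the fiber of $\pi_i$ for $i\leq k$, and $C:=C_1\times\dots\times C_k$. There are a projective manifold $F$ and a finite \'etale Galois cover $p:F\times C\rightarrow M$ with group $\Gamma$ such that
\begin{enumerate}
\item[{\rm (i)}] $p$ is trivial over every fiber of every $\pi_j$;
\item[{\rm (ii)}] the fibers of $\pi_j$ lift to the slices in the direction of $C_j$ if $j\leq k$, and to curves in the slices $F\times\{c\}$ if $j>k$;
\item[{\rm (iii)}] $\Gamma$ acts diagonally, and condition {\rm (a)} of Theorem~\ref{GT} holds.
\end{enumerate}
\end{pro}

\begin{proof}
For $i\leq k$, write $M=(C_i\times X_i')/\Gamma_i$ as in Lemma~\ref{iso} and Notation~\ref{D}. The map $M\rightarrow C_i/\Gamma_i$ contracts the fibers of $\pi_j$ for all $j\neq i$, because $D_i.f_j=0$.

The cover $C_i\times X'_i\rightarrow M$ is trivial over the fibers of $\pi_i$. Since $\Gamma_i$ acts faithfully on $C_i$, it is also trivial over a general fiber of $M\rightarrow C_i/\Gamma_i$. Hence it is trivial over a general fiber of each $\pi_j$, and then over every fiber, as $\pi_j$ is topologically locally trivial.

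Let $p:\widetilde M\rightarrow M$ be a connected component of the fiber product of these $k$ covers, and $\Gamma\subset\prod\Gamma_i$ its Galois group. Then (i) holds. Let $\widetilde\pi_j:\widetilde M\rightarrow\widetilde X_j$ be the smooth curve fibration in the Stein factorization of $\pi_j\circ p$. By (i), $\Gamma$ acts freely on $\widetilde X_j$.

We have a $\Gamma$-equivariant morphism $q=(q_1,\dots,q_k):\widetilde M\rightarrow C$. The map $q_i$ sends each fiber of $\widetilde\pi_i$ isomorphically onto $C_i$, and contracts the fibers of $\widetilde\pi_j$ for $j\neq i$. Therefore $dq$ maps
\[
\T:=T_{\widetilde\pi_1}\oplus\dots\oplus T_{\widetilde\pi_k}
\]
isomorphically onto $q^*T_C$. So $q$ is smooth, and $\T\subset T_{\widetilde M}$ is a holomorphic connection for $q$.

By Lemma~\ref{apex} and Theorem~\ref{conc}, for distinct $i,j\leq k$ the chain classes of $\pi_i$ and $\pi_j$ are smooth surfaces. They are integral surfaces of $T_{\pi_i}\oplus T_{\pi_j}$. Thus $\T$ is integrable, and the proper map $q$ is a flat holomorphic fiber bundle. Call its fiber $F$.

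A loop in the direction of $C_i$ lifts horizontally into fibers of $\widetilde\pi_i$. These map isomorphically onto $C_i$, so the lifts are closed. Hence the holonomy is trivial, and $\widetilde M\cong F\times C$ with $\T$ tangent to the second factor. In particular $F$ is connected, and (ii) holds.

The group $\Gamma$ preserves $\T$ and $q$ is equivariant, so the action is diagonal. Finally, $\widetilde X_i$ is the product with $C_i$ omitted. This proves (iii).
\end{proof}

\begin{pro}\label{flag}
The manifold $F$ is a complete flag manifold or a point, and condition {\rm (b)} of Theorem~\ref{GT} holds.
\end{pro}

\begin{proof}
For $j>k$, the map $q$ factors through $\widetilde\pi_j$. So $\widetilde\pi_j$ restricts to a smooth $\PP^1$-fibration $\psi_j$ on a fixed slice $F=F\times\{c\}$. Let $\ell_j\in N_1(F)$ be the class of its fiber. Since $\Gamma$ permutes the fibers of $\widetilde\pi_j$, it fixes $\ell_j$. For a divisor $E$ on $F$, put $\overline E:=p_*(E\times C)$. By the projection formula,
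\begin{equation}\label{proj}
\overline E.f_j=0\quad(j\leq k),\qquad\overline E.f_j=|\Gamma|\,E.\ell_j\quad(j>k).
\end{equation}

We claim that $F$ is a single chain class for the $\psi_j$. By the quotient theorem of Campana and Koll\'ar--Miyaoka--Mori \cite[IV.4.16]{Ko}, there is a proper surjective morphism $F^0\rightarrow T$ from a dense open subset of $F$ whose general fiber is a chain class. Suppose that $\dim T>0$. The closure of the preimage of a divisor on $T$ gives a nonzero effective divisor $E$ disjoint from a general chain class. Then $E.\ell_j=0$ for all $j>k$. By (\ref{proj}), the nonzero effective divisor $\overline E$ is numerically trivial, which is absurd. This proves the claim. If $r=k$, it says that $F$ is a point.

By Lemma~\ref{chain}~(iii), the $\ell_j$ span $N_1(F)$. So $\Gamma$ acts trivially on $N^1(F)$, and $p^*\overline E\equiv|\Gamma|(E\times C)$ for every $E$. If $E.\ell_j\geq0$ for all $j>k$, then $\overline E$ is nef by (\ref{proj}), and hence so is $E$. Thus the $\ell_j$ generate $\NE(F)$.

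As $-K_F.\ell_j=2$, Kleiman's criterion shows that $F$ is a Fano manifold, and each of its elementary contractions is one of the $\psi_j$. By the theorem of \cite{OSWW} recalled in the introduction, $F$ is a complete flag manifold. Its Picard group embeds in $N^1(F)$, so $\Gamma$ acts trivially on it.

Finally, the fibers of the $\widetilde\pi_j$ span a subspace of $N_1(F\times C)$ of dimension $\rho(F)+k$. It consists of $\Gamma$-invariant classes, so $p_*$ is injective on it. Its image is $N_1(M)$. Hence $\rho(M)=\rho(F)+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GT}]
Propositions~\ref{prod} and \ref{flag} show that (I) implies (II).

Conversely, assume (II). The projections omitting one $C_i$ descend to smooth curve fibrations on $M$ by (a). Every automorphism of $F$ has a fixed point, so $\Gamma$ acts freely on $C_1\times\dots\times C_k$. By (b), $\Gamma$ preserves each of the $\rho(F)$ elementary contractions of $F$. Hence these also induce smooth curve fibrations on $M$.

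The fundamental weights of $F$ and the classes of points on the $C_i$ give $\Gamma$-invariant nef classes on the product, which descend to $M$. Up to positive factors, they are dual to the fibers of our $\rho(F)+k=\rho(M)$ fibrations. So these fibers generate $\NE(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
The pull-backs of ample classes from the two bases are nef, and each vanishes on exactly one of the two fibers. Since $\rho(Z)=2$, the fibers generate $\NE(Z)$. Thus Theorem~\ref{GT} applies, with $\rho(F)+k=2$.

If $k=2$, then $F$ is a point, and $\Gamma$ acts freely on $C_1$ and on $C_2$ by (a). If $k\leq1$, then $\Gamma$ acts freely on $F$, so it is trivial. For $k=1$ we get $Z\cong\PP^1\times C_1$. For $k=0$, $Z$ is a complete flag manifold of rank two, that is, $\PP^1\times\PP^1$ or the flag manifold of type $A_2$, $B_2$ or $G_2$. The last three are the only cases of dimension at least three.
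\end{proof}

\end{document}
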